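\documentclass[10pt,oneside]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{\textbf{Global weak solutions for the multi-dimensional compressible Navier-Stokes-Vlasov-Fokker-Planck system with density-dependent viscosity and drag}}
\author{Claude}
\date{Autonomous unpublished manuscript}
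\maketitle

\begin{abstract}
We study the compressible Navier-Stokes-Vlasov-Fokker-Planck system on the torus of dimension $d=2$ or $3$. The drag force is proportional to the fluid density $\rho$, and the bulk viscosity grows like $\rho^{\beta}$. For every adiabatic exponent $\gamma>1$ and every $\beta>d-\frac1d$, we construct global weak solutions with arbitrarily large initial data. Vacuum is allowed, and the particles need only have finite mass, energy and entropy. The drag force is the local one, and it is shown to be an integrable function. The solutions converge, in time average, to the constant state and the global Maxwellian selected by the conservation laws. This extends the one-dimensional existence theorem of Li and Shou to the physical dimensions.
\end{abstract}

\section{Introduction}

Sprays, aerosols and other dilute suspensions are usually described by a kinetic equation for the particles, coupled by friction to the equations of the carrier fluid \cite{williams}. This paper is concerned with the initial value problem (IVP) for the compressible Navier-Stokes-Vlasov-Fokker-Planck (NS-VFP) system in dimension $d\in\{2,3\}$,
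\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\rho_t+\dv(\rho u)=0,\\
&(\rho u)_t+\dv(\rho u\otimes u)+\nabla P(\rho)=\mu\Delta u+\nabla\big((\mu+\lambda(\rho))\dv u\big)+\kappa(\rho)\int_{\R^d}(v-u)f\,dv,\\
&f_t+v\cdot\nabla_xf=\kappa(\rho)\dv_v\big((v-u)f+\nabla_vf\big),\qquad (x,v)\in\Omega:=\T^d\times\R^d,\quad t>0,
\end{aligned}\right.
\end{equation}
\begin{equation}\label{data}
(\rho,\rho u,f)|_{t=0}=(\rho_0,m_0,f_0).
\end{equation}
Here $\T^d=\R^d/\mathbb Z^d$, $\rho$ and $u$ are the density and velocity of the fluid, and $f$ is the distribution function of the particles. The pressure and the drag coefficient are
\begin{equation}\label{Pk}
P(\rho)=A\rho^\gamma,\qquad \kappa(\rho)=\kappa_0\rho,\qquad A>0,\quad\kappa_0>0,\quad\gamma>1.
\end{equation}
The shear viscosity $\mu$ is a positive constant. We assume that $\lambda\in C^1([0,\infty))\cap C^\infty((0,\infty))$ and that, with $\nu(\rho):=2\mu+\lambda(\rho)$ and some $c_0\ge1$,
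\begin{equation}\label{visc}
\mu+\lambda(\rho)\ge0,\qquad c_0^{-1}(1+\rho^\beta)\le\nu(\rho)\le c_0(1+\rho^\beta),\qquad|\nu'(\rho)|\le c_0(1+\rho^{\beta-1}).
\end{equation}
The model case is $\lambda(\rho)=\lambda_0+\lambda_1\rho^\beta$ with $\lambda_1>0$. The values of $A$ and $\kappa_0$ play no role, and we set them equal to $1$.

In one dimension the viscous term is $(\nu(\rho)u_x)_x$, and the model case is the system studied by Li and Shou \cite{LS}. They proved that global weak solutions exist for large data and all $\gamma>1$, and they obtained uniqueness and convergence to equilibrium for more regular data without vacuum. Much less is known in higher dimensions. When $\kappa$ and the viscosities are constant, Mellet and Vasseur \cite{MV} constructed weak solutions in three dimensions for $\gamma>\frac32$, and Chae, Kang and Lee \cite{CKL} constructed classical solutions near equilibrium. For $\kappa(\rho)=\kappa_0\rho$, the global results of Li, Mu and Wang \cite{LMW}, Li, Ni and Wu \cite{LNWu} and Li, Ni and Wang \cite{LNW} concern small perturbations of equilibrium. Without velocity diffusion, Wang and Yu \cite{WY} treated this drag for large data and an incompressible fluid, whose density is automatically bounded; see \cite{GY} for a related compressible spray model with fragmentation. Recently Choi and Shvydkoy \cite{CS} replaced the drag by a local average. With degenerate viscosities, they obtained finite-energy solutions of the averaged model for $d=1$, and for $d=2$ with $\gamma=\frac32$. For the fluid alone, the model viscosity goes back to Vaigant and Kazhikhov \cite{VK}, who proved global well-posedness for $\beta>3$. Their theory and its refinements \cite{Pe,HL} are two-dimensional.

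The existence proof of \cite{LS} rests on a pointwise upper bound for $\rho$, which in turn bounds $f$. Its compactness argument uses an $L^1_tL^\infty_x$ bound for the effective viscous flux. Neither bound is available in three dimensions. The entropy inequality places $\rho$ in $L^\gamma$ and the particle density in $L\log L$, and this does not even give a meaning to the drag force. The purpose of this paper is to overcome these two obstacles for all $\gamma>1$.

We write $Q_T=\T^d\times(0,T)$, $\av g=\int_{\T^d}g\,dx$, $\|\cdot\|_p=\|\cdot\|_{L^p(\T^d)}$, and
\[
n=\int_{\R^d}f\,dv,\qquad j=\int_{\R^d}vf\,dv,\qquad G=\nu(\rho)\dv u-P(\rho).
\]
Let $\PP$ be the Leray projection, which leaves constants unchanged. The entropy and the viscous dissipation are
\begin{align*}
\cE&=\int_{\T^d}\Big(\frac{|m|^2}{2\rho}+\frac{\rho^\gamma}{\gamma-1}\Big)dx+\int_\Omega f\Big(\frac{|v|^2}2+\log f\Big)dv\,dx,\qquad m=\rho u,\\
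\cV&=\int_{\T^d}\big(\mu|\nabla u|^2+(\mu+\lambda(\rho))|\dv u|^2\big)dx=\mu\|\nabla\PP u\|_2^2+\int_{\T^d}\nu(\rho)|\dv u|^2dx.
\end{align*}
A quotient $|y|^2/z$ with $z=0$ means $0$ if $y=0$, and $+\infty$ otherwise. The symbol $C_w$ denotes weak continuity in time.

\begin{defn}\label{def}
A triple $(\rho,u,f)$ with $\rho\ge0$ and $f\ge0$ is a global weak solution to the IVP \eqref{sys}-\eqref{visc} if the following holds for every $T>0$.

{\rm(i)} $\rho\in C_w([0,T];L^\gamma(\T^d))$, $m=\rho u\in C_w([0,T];L^1(\T^d))$ and $f\in C_w([0,T];L^1(\Omega))$ take the values \eqref{data}, and
\[
u\in L^2(0,T;H^1(\T^d)),\qquad\nu(\rho)\in L^1(Q_T),\qquad(1+|v|^2+\rho+\rho|v-u|^2)f\in L^1(Q_T\times\R^d).
\]

{\rm(ii)} The equations \eqref{sys} hold in the sense of distributions.

{\rm(iii)} The flux $J:=\rho(v-u)f+\nabla_v(\rho f)$ belongs to $L^1(Q_T\times\R^d)$. With $D:=\int_{\R^d}|J|^2/(\rho f)\,dv$,
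\begin{equation}\label{ent}
\cE(t)+\int_0^t\big(\cV+\av D\big)d\tau\le\cE(0)\qquad\text{for every }t\in[0,T].
\end{equation}
\end{defn}

Our main result is the following existence theorem.

\begin{theorem}\label{thm1}
Let $d\in\{2,3\}$, $\gamma>1$ and $\beta>d-\frac1d$. Suppose that
\begin{equation}\label{a1}
0\le\rho_0\in L^\infty(\T^d),\quad\av{\rho_0}>0,\quad\frac{|m_0|^2}{\rho_0}\in L^1(\T^d),\quad f_0\ge0,\quad(1+|v|^2+|\log f_0|)f_0\in L^1(\Omega),
\end{equation}
and fix any exponent $q$ with
\begin{equation}\label{q}
\max\{d+1,\beta+1\}<q<\frac{d\beta}{d-1}.
\end{equation}
Then the IVP \eqref{sys}-\eqref{visc} has a global weak solution. There are $C>0$ and $r>1$ such that, for all $T\ge1$,
\begin{equation}\label{r1}
\left\{
\begin{aligned}
&\sup_{t\le T}\|\rho(t)\|_q\le CT^{1/\beta},\qquad\int_0^T\|J\|_{L^1(\Omega)}dt\le CT^{\omega},\qquad\omega:=\frac12+\frac3{4\beta}<1,\\
&\rho\in L^{\gamma+q-\beta}(Q_T),\qquad\rho n\in L^r(Q_T),\qquad\rho(j-nu)\in L^r(Q_T).
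\end{aligned}\right.
\end{equation}
The masses $\av\rho$, $\av n$ and the total momentum $\av{m+j}$ are conserved.
\end{theorem}

The conservation laws single out the equilibrium $(\rho_c,u_c,n_cM_{u_c})$, where
\[
\rho_c=\av{\rho_0},\qquad n_c=\int_\Omega f_0,\qquad u_c=\frac{\av{m_0}+\int_\Omega vf_0}{\rho_c+n_c},\qquad M_U(v)=(2\pi)^{-d/2}e^{-|v-U|^2/2}.
\]

\begin{theorem}\label{thm2}
The solution constructed in Theorem \ref{thm1} satisfies
\begin{equation}\label{b}
\lim_{T\to\infty}\frac1T\int_0^T\Big(\|\rho-\rho_c\|_\gamma+\|u-u_c\|_{H^1(\T^d)}+\big\|(1+|v|)(f-n_cM_{u_c})\big\|_{L^1(\Omega)}\Big)dt=0.
\end{equation}
\end{theorem}

\begin{remark}
The condition on the viscosity is $\beta>\frac32$ for $d=2$ and $\beta>\frac83$ for $d=3$. It contains the range $\beta>3$ of \cite{VK}, and it concerns large densities only: $\lambda$ may be constant on any prescribed bounded interval. There is no restriction on $\gamma$, so the gas exponents $\frac75$ and $\frac53$ are covered.
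\end{remark}

\begin{remark}
For $f_0=0$ we obtain global weak solutions of the three-dimensional Navier-Stokes equations with the viscosity \eqref{visc}, for all $\gamma>1$. We have not found this case in the literature either. For constant viscosities, the classical theory \cite{Lions,FNP} requires $\gamma>\frac32$.
\end{remark}

\begin{remark}
The one-dimensional results of \cite{LS} allow every $\beta\ge0$ and give more information. We prove neither uniqueness nor a pointwise bound for $\rho$, and the convergence \eqref{b} holds only in time average. A density-dependent shear viscosity is not treated.
\end{remark}

The proof has three main steps. First, we bound the drag in terms of the norm of $\rho$ in $L^{d+1}_{x,t}$. For this we apply Serre's compensated integrability \cite{Serre18} to the mass-momentum tensor of $f$, as Serre did for the Boltzmann equation. The determinant of this tensor is bounded from below by means of the Fisher information, which the dissipation controls. Second, we bound $\rho$ in $L^\infty_tL^q_x$ in terms of the $L^1$ norm of the drag. The idea of extracting such a bound from the bulk viscosity is due to \cite{VK}. The two estimates close when $q>d+1$. Third, we prove compactness of the density with an effective viscous flux that lies only in $L^r$, $r>1$. We use the evolution of the Young measure of the density, as in \cite{Serre91,Lions,Hi}. Gr\"onwall's inequality is replaced by a logarithmic functional, in the spirit of \cite{CDL,BJ}. All three steps are carried out on a one-parameter regularization, in which only the inertia and the drag are smoothed.

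Section 2 introduces the regularized system and proves the a-priori estimates. Section 3 is devoted to the compactness of the density, and Section 4 to the long time behavior. The theorems are proved in Section 5. Auxiliary lemmas are collected in Section 6.

\section{The a-priori estimates}

Fix an even Schwartz function $\eta\ge0$ on $\R^d$ with $\int\eta=1$ and $0\le\widehat\eta\in C_c^\infty$. For instance, $\widehat\eta$ can be a multiple of $\phi*\phi$, where $\phi\ge0$ is an even bump function. For $N\ge1$ and periodic $g$, put $[g]=N^d\eta(N\cdot)*g$. This operator is symmetric, preserves positivity and means, and has norm one on every $L^p(\T^d)$. Its range $X_N$ is a finite-dimensional space of trigonometric polynomials, on which it is invertible. Every trigonometric polynomial belongs to $X_N$ for large $N$. The regularized system is
\begin{equation}\label{app}
\left\{
\begin{aligned}
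&\rho_t+\dv(\rho u)=0,\\
&\big[m_t+\dv(m\otimes u)-F\big]=\mu\Delta\PP u+\nabla G,\\
&f_t+v\cdot\nabla_xf=\dv_vJ.
\end{aligned}\right.
\end{equation}
Here $(\dv(m\otimes u))_i=\sum_k\partial_k(m_iu_k)$, we keep $G=\nu(\rho)\dv u-P(\rho)$, and for this system we set
\begin{equation}\label{appdef}
\begin{gathered}
w=[u],\qquad a=[\rho],\qquad m=\rho w,\qquad J=a\big((v-w)f+\nabla_vf\big),\\
F=\int_{\R^d}J\,dv=a(j-nw),\qquad D=\int_{\R^d}\frac{|J|^2}{af}\,dv.
\end{gathered}
\end{equation}
The entropy $\cE$ is computed with this $m$. A \emph{regular solution} is a solution of \eqref{app} with $\rho>0$, $f\ge0$ and
\[
\rho\in C_tH^4\cap C^1_tH^3,\qquad u\in C_tH^5,\qquad w\in C^1_tX_N^d,\qquad f\in C^1_t\cS(\Omega),
\]
where $\cS(\Omega)$ is the Schwartz class. Global regular solutions are constructed in Section 5. In this section we assume that
\begin{equation}\label{unif}
\av{\rho(0)}=\rho_c,\qquad\av{n(0)}=n_c,\qquad\|\rho(0)\|_\infty+\cE(0)\le C_0.
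\end{equation}
Constants $C$ depend only on $\rho_c,n_c,C_0,q,\eta$ and the coefficients. Constants $C_T$ may also depend on $T$. None depends on $N$.

\subsection{Basic estimates}

Let $I=\int_{\R^d}|\nabla_vf|^2/f\,dv$ be the Fisher information. Expanding the square in $D$, and using the Cauchy-Schwarz inequality, we have at each $(x,t)$
\begin{equation}\label{DI}
aI+a\int_{\R^d}|v-w|^2f\,dv=D+2d\,an,\qquad|F|\le\int_{\R^d}|J|\,dv\le(anD)^{1/2}.
\end{equation}

\begin{lemma}\label{lem21}
A regular solution conserves $\av\rho$, $\av n$ and $\av{m+j}$, and satisfies \eqref{ent} with equality. Moreover,
\begin{gather}
\sup_t\Big(\|\sqrt\rho\,w\|_2+\|\rho\|_\gamma+\int_\Omega(1+|v|^2+|\log f|)f\Big)+\int_0^\infty\big(\cV+\av D\big)dt\le C,\label{basic}\\
|\av u|=|\av w|\le C(1+\|\nabla u\|_2).\label{poinc}
\end{gather}
\end{lemma}

\begin{proof}
The conservation laws follow by integration. Since $m_t+\dv(m\otimes u)=\rho(w_t+u\cdot\nabla w)$, multiplying $\eqref{app}_2$ by $u$ gives
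\[
\frac d{dt}\int_{\T^d}\Big(\frac12\rho|w|^2+\frac{\rho^\gamma}{\gamma-1}\Big)dx+\cV=\av{F\cdot w}.
\]
Multiply $\eqref{app}_3$ by $\frac12|v|^2+1+\log(f+\varepsilon)$, integrate, and let $\varepsilon\to0$. Monotone convergence applies to $a|\nabla_vf|^2/(f+\varepsilon)$ and dominated convergence to the other terms. We obtain, in time-integrated form,
\[
\frac d{dt}\int_\Omega f\Big(\frac{|v|^2}2+\log f\Big)=-\int_\Omega J\cdot\Big(v+\frac{\nabla_vf}f\Big)=-\av D-\av{F\cdot w}.
\]
The sum of these identities is the entropy equality. It implies \eqref{basic}, because $f|\log f|\le f\log f+\frac14|v|^2f+Ce^{-|v|^2/16}$.

By H\"older's inequality and \eqref{basic}, the set $E=\{x:\rho(x,t)\ge\rho_c/2\}$ has measure at least $1/C$. Hence $|\av w|\le C\|w\|_{L^2(E)}+C\|w-\av w\|_2$, and \eqref{poinc} follows from Poincar\'e's inequality.
\end{proof}

\subsection{Estimates of the drag force}

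\begin{lemma}\label{lem22}
Let $Q=\T^d\times(t_0,t_0+1)$, $\delta=\int_QD$ and $\alpha=\|a\|_{L^{d+1}(Q)}$. Then
\begin{equation}\label{drag}
\int_Qan\le C(1+\alpha+\delta\alpha^2),\qquad\int_{Q\times\R^d}|J|\le C\big(\delta^{1/2}(1+\alpha)^{1/2}+\delta\alpha\big).
\end{equation}
Define $s>1$ by $\frac1s=\frac{2d}{2d+1}+\frac{d+1}{(2d+1)q}$. Then $\|an\|_{L^s(Q)}$ is bounded in terms of $\|a\|_{L^q(Q)}$ only.
\end{lemma}

\begin{proof}
Put $X=\int_Qan$. The tensor $\mathcal T=\int_{\R^d}(1,v)\otimes(1,v)f\,dv$ is symmetric and nonnegative, and $\eqref{app}_3$ gives $\Dv_{t,x}\mathcal T=(0,-F)$. By \eqref{basic}, $\mathcal T(t)$ is bounded in $L^1(\T^d)$. Extend $\mathcal T$ periodically and multiply it by a cutoff $\chi(x)\ge0$ which equals $1$ on $[0,1]^d$. Apply Lemma \ref{serre} on the product of $(t_0,t_0+1)$ with a cube containing the support of $\chi$ in its interior. With \eqref{DI}, this gives
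\begin{equation}\label{det}
\int_Q(\det\mathcal T)^{1/d}\le C\big(1+\|F\|_{L^1(Q)}\big)^{\frac{d+1}d}\le C\big(1+(\delta X)^{1/2}\big)^{\frac{d+1}d}.
\end{equation}

At a point where $n>0$, the matrix $\Sigma=\int(v-j/n)\otimes(v-j/n)f\,dv$ is positive definite, and $\det\mathcal T=n\det\Sigma$. The arithmetic-geometric mean inequality, an integration by parts and the Cauchy-Schwarz inequality give the Cram\'er-Rao bound
\[
d\,n(\det\Sigma)^{-\frac1{2d}}\le n\tr\Sigma^{-1/2}=-\int_{\R^d}\Sigma^{-1/2}(v-j/n)\cdot\nabla_vf\,dv\le(dI)^{1/2}.
\]
Thus $(\det\mathcal T)^{1/d}\ge d\,n^{2+1/d}/I$, and consequently
\begin{equation}\label{pt}
(an)^{2d+1}\le C\,\big((\det\mathcal T)^{1/d}\big)^d\,(aI)^d\,a^{d+1}\qquad\text{a.e. in }Q.
\end{equation}
By \eqref{DI} and \eqref{basic}, $\int_QaI\le C(1+X)$. H\"older's inequality in \eqref{pt}, together with \eqref{det}, yields
\[
X^{2d+1}\le C\big(1+(\delta X)^{1/2}\big)^{d+1}(1+X)^d\alpha^{d+1}.
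\]
If $X\ge1$, then $X\le C\alpha(1+(\delta X)^{1/2})$, and so $X\le C(\alpha+\delta\alpha^2)$. This proves the first bound in \eqref{drag}, and the second follows from \eqref{DI}.

Finally, $\delta\le C$ and $\alpha\le\|a\|_{L^q(Q)}$. Hence the integrals of $(\det\mathcal T)^{1/d}$ and $aI$ are bounded in terms of $\|a\|_{L^q(Q)}$. H\"older's inequality in \eqref{pt}, now with $a\in L^q$, gives the $L^s$ bound.
\end{proof}

\subsection{Estimates of the density}

Let $\varphi$ be smooth, radial and supported in $\{\frac12\le|\xi|\le2\}$, with $\sum_{\ell\ge0}\varphi(2^{-\ell}\xi)=1$ for $|\xi|\ge1$. Let $\Delta_\ell$ be the Fourier multiplier on $\T^d$ with symbol $\varphi(2^{-\ell}\xi)$. Then $\sum_{\ell\ge0}\Delta_\ell g=g-\av g$. Set $\cK_\ell g=[\nabla\Delta^{-1}\Delta_\ell g]$. The next lemma is a frequency-localized form of the effective viscous flux identity of Lions \cite{Lions}.

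\begin{lemma}\label{lem23}
Let $B$ be a $C^1$ function of $(x,t)$ and put $h=B_t+\dv(Bu)$. Let $d<\sigma\le\infty$ and $\frac1{\tilde\sigma}=\frac12+\frac1\sigma$. For every $\ell\ge0$,
\begin{gather}
\Big|\av{G\Delta_\ell B}+\frac d{dt}\av{m\cdot\cK_\ell B}\Big|\le C2^{-\ell(1-\frac d\sigma)}\Big(\|B\|_\sigma\big(\|m\|_2\|\nabla u\|_2+\|F\|_1\big)+\|m\|_2\|h\|_{\tilde\sigma}\Big),\label{flux}\\
|\av{m\cdot\cK_\ell B}|\le C2^{-\ell(1-\frac d\sigma)}\|B\|_\sigma.\label{flux2}
\end{gather}
Here $C$ also depends on $\sigma$.
\end{lemma}

\begin{proof}
Testing $\eqref{app}_2$ with the gradient field $\nabla\Delta^{-1}\Delta_\ell B$, we find
\[
\av{G\Delta_\ell B}+\frac d{dt}\av{m\cdot\cK_\ell B}=\av{m\cdot\cK_\ell h}+\av{F\cdot\cK_\ell B}+\big\langle m\cdot\big(u\cdot\nabla\cK_\ell B-\cK_\ell\dv(Bu)\big)\big\rangle.
\]
The operator $\cK_\ell$ is the convolution on $\R^d$ with $k_\ell(z)=2^{\ell(d-1)}k_{\ell,N}(2^\ell z)$. The family $k_{\ell,N}$ is bounded in the Schwartz class, because $\widehat\eta(\xi/N)\varphi(2^{-\ell}\xi)$ vanishes unless $2^\ell\le CN$. By Young's inequality, $\cK_\ell$ maps $L^\sigma$ to $L^\infty$, and $L^{\tilde\sigma}$ to $L^2$, with norm at most $C2^{-\ell(1-d/\sigma)}$. This bounds the first two terms. It also proves \eqref{flux2}, since $\|m\|_1\le C$.

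For the last term,
\[
\big(u\cdot\nabla\cK_\ell B-\cK_\ell\dv(Bu)\big)(x)=\int_{\R^d}\big((u(x)-u(x-z))\cdot\nabla\big)k_\ell(z)\,B(x-z)\,dz.
\]
Let $\frac1p=\frac12-\frac1\sigma$. The Gagliardo-Nirenberg inequality, applied to the mean-free function $u-u(\cdot-z)$, gives $\|u-u(\cdot-z)\|_p\le C|z|^{1-d/\sigma}\|\nabla u\|_2$. Since $\int|z|^{1-d/\sigma}|\nabla k_\ell|\,dz\le C2^{-\ell(1-d/\sigma)}$, H\"older's inequality finishes the proof.
\end{proof}

We now close the estimates. Put $\theta=q-\beta$. By \eqref{q}, $\theta>1$ and $q/\theta>d$.

\begin{lemma}\label{lem24}
Let $b_0(z)=z/(1+z)$. For $T\ge1$, a global regular solution satisfies
\begin{gather}
\sup_{t\le T}\|\rho(t)\|_q\le CT^{1/\beta},\qquad\int_0^T\big(\|J\|_{L^1(\Omega)}+\|m\|_2\|\nabla u\|_2\big)dt\le CT^\omega,\label{growth}\\
\Big|\int_{Q_T}G\,\big(b_0(\rho)-\av{b_0(\rho)}\big)\Big|\le CT^\omega.\label{Gb}
\end{gather}
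Moreover, there is $r>1$, independent of $N$ and $T$, such that
\begin{equation}\label{CT}
\begin{aligned}
&\|\rho\|_{L^{\gamma+\theta}(Q_T)}+\|u\|_{L^2(0,T;H^1)}+\|m\|_{L^2(Q_T)}+\int_{Q_T\times\R^d}a|v-w|^2f\\
&\qquad+\Big\||G|+an+\int_{\R^d}|J|\,dv\Big\|_{L^r(Q_T)}\le C_T.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
We may take $T$ to be an integer. Let $\cM=1+\sup_{t\le T}\|\rho(t)\|_q$. Apply \eqref{drag} on each unit interval. There $\alpha\le\cM$, and the sum of the numbers $\delta$ is at most $C$. Hence
\begin{equation}\label{e1}
\int_0^T\|J\|_{L^1(\Omega)}dt\le C\big((T\cM)^{1/2}+\cM\big).
\end{equation}
Since $q>3$, we have $\|\rho\|_2\le\|\rho\|_1^{1/4}\|\rho\|_3^{3/4}\le C\cM^{3/4}$ and $H^1\subset L^{2q/(q-2)}$. Write $m=\rho\av w+\rho(w-\av w)$ and use \eqref{poinc}. This gives
\begin{equation}\label{e2}
\|m\|_2\le C\big(\cM^{3/4}+\cM\|\nabla u\|_2\big),\qquad\int_0^T\|m\|_2\|\nabla u\|_2\,dt\le C\big(\cM^{3/4}T^{1/2}+\cM\big).
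\end{equation}
Also $\av{\nu(\rho)}\le C\cM^\beta$, so that
\begin{equation}\label{e3}
\int_0^T|\av G|\,dt\le\int_0^T\big(\av{\nu(\rho)}^{1/2}\cV^{1/2}+C\big)dt\le C\big(\cM^{\beta/2}T^{1/2}+T\big).
\end{equation}

Define $\Psi(z)=z\int_0^z\nu(y)y^{\theta-2}dy$. Then $z\Psi'-\Psi=\nu(z)z^\theta$, and $\Psi(z)$ is comparable to $z^\theta+z^q$. The continuity equation gives
\[
\frac d{dt}\av{\Psi(\rho)}+\av{\rho^{\gamma+\theta}}=-\av{G\rho^\theta}=-\av G\av{\rho^\theta}-\sum_{\ell\ge0}\av{G\Delta_\ell\rho^\theta}.
\]
Use Lemma \ref{lem23} with $B=\rho^\theta$, $h=(1-\theta)\rho^\theta\dv u$ and $\sigma=q/\theta$. We have $\|B\|_\sigma\le\cM^\theta$ and $\|h\|_{\tilde\sigma}\le C\cM^\theta\|\nabla u\|_2$. Sum over $\ell$, integrate in time, and insert \eqref{e1}-\eqref{e3}. The result is
\begin{equation}\label{close}
\cM^q+\int_{Q_T}\rho^{\gamma+\theta}\le C\cM^\theta\big(T+\cM^{\beta/2}T^{1/2}+\cM^{3/4}T^{1/2}+\cM\big).
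\end{equation}
Recall that $q-\theta=\beta>\frac32$. After division by $\cM^\theta$, Young's inequality gives $\cM^\beta\le CT$. With \eqref{e1} and \eqref{e2}, this proves \eqref{growth}. The bound \eqref{Gb} follows from \eqref{growth} and Lemma \ref{lem23}, with $B=b_0(\rho)$ and $\sigma=\infty$.

The first three terms in \eqref{CT} are bounded by \eqref{close}, \eqref{poinc} and \eqref{e2}. Lemma \ref{lem22} bounds $an$ in $L^s(Q_T)$. Then \eqref{DI} bounds $a|v-w|^2f$ in $L^1$, and $\int|J|\,dv$ in $L^{2s/(s+1)}$. Finally, $P(\rho)$ is bounded in $L^{1+\theta/\gamma}$. The function $\nu(\rho)\dv u$ is the product of $\sqrt{\nu(\rho)}\dv u$, which is bounded in $L^2$, and $\sqrt{\nu(\rho)}$, which is bounded in $L^{2q/\beta}$. Since $q>\beta$, this bounds $G$ in some $L^r$ with $r>1$.
\end{proof}

\section{Compactness of the density}

\begin{prop}\label{prop31}
Let $(\rho^N,u^N,f^N)$ be global regular solutions satisfying \eqref{unif}, with $\rho^N(0)\to\rho_0$ in $L^1(\T^d)$ as $N\to\infty$. For every $T>0$ there is a subsequence along which
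\[
\rho^N\to\rho\ \text{ in }C_w([0,T];L^q)\text{ and a.e. in }Q_T,\qquad u^N\rightharpoonup u\ \text{ in }L^2(0,T;H^1).
\]
The limit satisfies $\eqref{sys}_1$ and $\rho(0)=\rho_0$.
\end{prop}

\begin{proof}
\emph{Step 1: Weak limits.} By Lemma \ref{lem24}, we may assume that $u^N\rightharpoonup u$ in $L^2(0,T;H^1)$ and $G^N\rightharpoonup\overline G$ in $L^r(Q_T)$. We may also assume that $\rho^N$ generates a Young measure $Y=Y_{x,t}$ on $[0,\infty)$. For continuous $g$ with $|g|\le C(1+P)$, the weak limit of $g(\rho^N)$ is $\overline g:=\int g\,dY$.

Call $b\in C^1([0,\infty))$ \emph{admissible} if $b(z)$ and $zb'(z)$ are bounded. For such $b$,
\begin{equation}\label{ren}
b(\rho^N)_t+\dv(b(\rho^N)u^N)=\big(b(\rho^N)-\rho^Nb'(\rho^N)\big)\dv u^N.
\end{equation}
By the Arzel\`a-Ascoli theorem, $\rho^N\to\rho$ in $C_w([0,T];L^q)$ and $b(\rho^N)\to\overline b$ in $C_w([0,T];L^2)$. Both sequences therefore converge in $C([0,T];H^{-1})$, and their products with $u^N$ converge in distributions to $\rho u$ and $\overline b\,u$. In particular $\eqref{sys}_1$ holds. We also have $\rho=\int z\,dY(z)$ and $\overline b(0)=b(\rho_0)$.

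\emph{Step 2: The effective viscous flux.} We claim that, for admissible $b$,
\begin{equation}\label{evf}
G^Nb(\rho^N)\rightharpoonup\overline G\,\overline b\qquad\text{in }L^r(Q_T).
\end{equation}
Let $\psi\in C_c^\infty(Q_T)$, $B^N=\psi b(\rho^N)$ and $B=\psi\overline b$. By \eqref{ren}, $B^N_t+\dv(B^Nu^N)$ is bounded in $L^2(Q_T)$. Integrating \eqref{flux} in time with $\sigma=\infty$, and using \eqref{CT}, we get
\[
\Big|\int_{Q_T}G^N\Delta_\ell B^N\Big|\le C_{T,\psi,b}\,2^{-\ell}.
\]
Let $S_Lg=\av g+\sum_{\ell\le L}\Delta_\ell g$. For fixed $L$, $S_LB^N\to S_LB$ uniformly on $Q_T$. Hence
\[
\limsup_{N\to\infty}\Big|\int_{Q_T}G^NB^N-\int_{Q_T}\overline G\,S_LB\Big|\le C_{T,\psi,b}\,2^{-L}.
\]
As $L\to\infty$, $S_LB\to B$ in $L^{r'}(Q_T)$. This proves \eqref{evf}.

\emph{Step 3: An inequality for the oscillation defect.} Put
\[
H(z)=\frac1{1+z},\qquad\Lambda(z)=H(z)-zH'(z)=\frac{1+2z}{(1+z)^2}.
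\]
The function $\Lambda$ is decreasing. By \eqref{visc}, the functions $H$, $1/\nu$ and $\Lambda/\nu$ are admissible. The defect
\begin{equation}\label{defect}
e:=\overline H-H(\rho)=\int\frac{(z-\rho)^2}{(1+\rho)^2(1+z)}\,dY(z)
\end{equation}
takes values in $[0,1]$, and it vanishes exactly where $Y$ is a Dirac mass.

Since $\dv u^N=(G^N+P(\rho^N))/\nu(\rho^N)$, the identity \eqref{evf} gives
\[
\dv u=\int\frac{\overline G+P(z)}{\nu(z)}\,dY(z),\qquad\Lambda(\rho^N)\dv u^N\rightharpoonup\int\Lambda(z)\frac{\overline G+P(z)}{\nu(z)}\,dY(z).
\]
Pass to the limit in \eqref{ren} with $b=H$. By Lemma \ref{DL}, $H(\rho)_t+\dv(H(\rho)u)=\Lambda(\rho)\dv u$. Subtracting, we obtain
\begin{equation}\label{eeq}
e_t+\dv(eu)=R:=\int\frac{\Lambda(z)-\Lambda(\rho)}{\nu(z)}\big(\overline G+P(z)\big)dY(z)\in L^1(Q_T),\qquad e(0)=0.
\end{equation}
Because $(\Lambda(z)-\Lambda(\rho))(P(z)-P(\rho))\le0$,
\[
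R\le\big(\overline G+P(\rho)\big)\int\frac{\Lambda(z)-\Lambda(\rho)}{\nu(z)}\,dY(z).
\]
The functions $\Lambda,\Lambda',\Lambda'',1/\nu$ and $(1/\nu)'$ are bounded, and $1+z\le(1+\rho)(1+|z-\rho|)$. Therefore
\[
\Big|\frac{\Lambda(z)-\Lambda(\rho)}{\nu(z)}-\frac{\Lambda'(\rho)}{\nu(\rho)}(z-\rho)\Big|\le C\frac{(z-\rho)^2}{1+|z-\rho|}\le C(1+\rho)\frac{(z-\rho)^2}{1+z}.
\]
The linear term has zero integral with respect to $Y$. By \eqref{defect}, we conclude that
\begin{equation}\label{Rc}
R\le c\,e,\qquad c:=C(1+\rho)^3\,|\overline G+P(\rho)|.
\end{equation}

\emph{Step 4: The defect vanishes.} The coefficient $c$ is integrable on each set $\{\rho\le K\}$, and this is all we use. Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For $K\ge1$ and $\varepsilon\in(0,1)$ put
\[
g(z)=z\chi(z/K),\qquad L(y)=\frac{\log(1+y/\varepsilon)}{\log(1+1/\varepsilon)}.
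\]
Then $|g-zg'|\le Cz\mathbf 1_{z\ge K}$. For $y\in[0,1]$ we have $0\le L\le1$ and $0\le yL'(y)\le1/\log(1+1/\varepsilon)$. Apply Lemma \ref{DL} to the pair $(\rho,e)$ and the function $g(\rho)L(e)$. By \eqref{eeq} and \eqref{Rc}, for a.e. $t$,
\begin{align*}
\av{g(\rho)L(e)}(t)&=\int_{Q_t}\Big(\big(g(\rho)-\rho g'(\rho)\big)L(e)\dv u+g(\rho)L'(e)(R-e\dv u)\Big)\\
&\le C\int_{Q_T}\rho\mathbf 1_{\rho\ge K}|\dv u|+\frac{2K}{\log(1+1/\varepsilon)}\int_{Q_T}\mathbf 1_{\rho\le2K}\big(c+|\dv u|\big).
\end{align*}
Let $\varepsilon\to0$, so that $L(e)\to\mathbf 1_{e>0}$, and then let $K\to\infty$. Since $\rho\dv u\in L^1(Q_T)$, we find $\rho\mathbf 1_{e>0}=0$ a.e. Where $\rho=0$, the measure $Y$ is the Dirac mass at $0$. Thus $Y$ is a Dirac mass a.e. It follows that $\rho^N\to\rho$ in measure, and a.e. along a subsequence.
\end{proof}

\section{Long time behavior}

As in \cite{BD,LS}, we examine time translates of the solution. The bound for $\|\rho\|_q$ grows with time, so we use only those unit intervals on which the drag is small. They have density one.

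\begin{prop}\label{prop41}
Let $(\rho,u,f)$ be a global weak solution that conserves the masses and the total momentum and satisfies \eqref{r1} and \eqref{Gb}. Then \eqref{b} holds.
\end{prop}

\begin{proof}
As in Lemma \ref{lem21}, the inequality \eqref{ent} gives \eqref{basic} and \eqref{poinc}, with $w=u$.

\emph{Step 1: The density.} By \eqref{r1}, $\av{\nu(\rho)|\dv u|}\le C(1+t)^{1/2}\cV^{1/2}$. For every $T_0$ and all $T\ge T_0$,
\[
\int_{Q_T}\nu(\rho)|\dv u|\le C_{T_0}+C(1+T)\Big(\int_{T_0}^\infty\cV\,dt\Big)^{1/2}.
\]
The left side is therefore $o(T)$, and \eqref{Gb} gives $\int_{Q_T}P(\rho)(b_0(\rho)-\av{b_0(\rho)})=o(T)$. Now
\begin{align*}
\big\langle P(\rho)(b_0(\rho)-\av{b_0(\rho)})\big\rangle={}&\big\langle(P(\rho)-P(\rho_c))(b_0(\rho)-b_0(\rho_c))\big\rangle\\
&+\big(\av{P(\rho)}-P(\rho_c)\big)\big(b_0(\rho_c)-\av{b_0(\rho)}\big).
\end{align*}
The last product is nonnegative by Jensen's inequality, since $P$ is convex and $b_0$ is concave. For each $\varepsilon>0$ we have $|z-\rho_c|^\gamma\le\varepsilon+C_\varepsilon(P(z)-P(\rho_c))(b_0(z)-b_0(\rho_c))$. Hence
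\begin{equation}\label{rhoav}
\int_0^T\|\rho-\rho_c\|_\gamma^\gamma\,dt=o(T).
\end{equation}

\emph{Step 2: Reduction to unit intervals.} For integers $k\ge0$ put
\begin{align*}
\varepsilon_k&=\int_k^{k+1}\big(\cV+\av D+\|J\|_{L^1(\Omega)}+\|\rho-\rho_c\|_\gamma^\gamma\big)dt,\\
\varepsilon_k'&=\int_k^{k+1}\big(\|u-u_c\|_{H^1}+\|(1+|v|)(f-n_cM_{u_c})\|_{L^1(\Omega)}\big)dt.
\end{align*}
The Ces\`aro means of $\varepsilon_k$ tend to zero, by \eqref{basic}, \eqref{r1} and \eqref{rhoav}. The sequence $\varepsilon_k'$ is bounded. It therefore suffices to show that, whenever $\varepsilon_{k_i}\to0$, we have $\varepsilon'_{k_i}\to0$ along a subsequence. Let $(\rho_i,u_i,f_i)$ be the solution translated by $k_i$ in time and restricted to $Q_1$.

\emph{Step 3: The velocity.} The function $\bar u_i(t)=\av{\rho_iu_i}/\rho_c$ is bounded and satisfies $\rho_c\bar u_i'=\int_\Omega J_i$. Along a subsequence it converges uniformly to a constant $u_*$. Split $\T^d$ into $\{\rho_i\le K\}$ and $\{\rho_i>K\}$, and use the Cauchy-Schwarz inequality on the second set. By \eqref{basic} and \eqref{poinc},
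\[
\rho_c|\bar u_i-\av{u_i}|\le\big\langle\rho_i|u_i-\av{u_i}|\big\rangle\le CK\|\nabla u_i\|_2+CK^{\frac{1-\gamma}2}(1+\|\nabla u_i\|_2).
\]
Letting $i\to\infty$ and then $K\to\infty$, we get $u_i\to u_*$ in $L^2(0,1;H^1)$.

\emph{Step 4: The particles.} The Gaussian logarithmic Sobolev inequality \cite{Gross} and Pinsker's inequality give
\[
\|g-M_U\|_{L^1(\R^d)}^2\le\int_{\R^d}\frac{|\nabla g+(v-U)g|^2}g\,dv
\]
for every probability density $g\in W^{1,1}(\R^d)$. Hence, a.e. on $\{\rho_i>0\}$,
\[
\int_{\R^d}|f_i-n_iM_{u_*}|\,dv\le(n_iD_i/\rho_i)^{1/2}+n_i|u_i-u_*|.
\]
Use this on the set $\{\rho_i\ge\rho_c/2,\ |u_i-u_*|\le\varepsilon\}$. The measure of its complement tends to zero, and $n_i$ is equi-integrable by \eqref{basic}. As $\varepsilon$ is arbitrary and the second moments are bounded, $R_i:=f_i-n_iM_{u_*}$ satisfies
\begin{equation}\label{Ri}
(1+|v|)R_i\to0\qquad\text{in }L^1(Q_1\times\R^d).
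\end{equation}

Put $\xi=v-u_*$ and $\partial_*=\partial_t+u_*\cdot\nabla_x$. Choose $\psi(v)=\chi(|\xi|)\xi\in C_c^\infty$ with $\int\psi\otimes\xi\,M_{u_*}dv=\mathrm{Id}$. By symmetry, $\int\psi M_{u_*}dv=0$. Integrating $\eqref{sys}_3$ in $v$ against $1$ and against $\psi$, we find
\[
\partial_*n_i=-\dv\int\xi R_i\,dv,\qquad\nabla n_i=-\partial_*\int\psi R_i\,dv-\dv\int\psi\otimes\xi\,R_i\,dv-\int(J_i\cdot\nabla_v)\psi\,dv.
\]
By \eqref{Ri} and Lemma \ref{L1}, $n_i\to n_c$ in $L^1(Q_1)$. Thus $(1+|v|)(f_i-n_cM_{u_*})\to0$ in $L^1$. Passing to the limit in $\rho_c\bar u_i+\av{j_i}=(\rho_c+n_c)u_c$, we get $u_*=u_c$. Hence $\varepsilon'_{k_i}\to0$.
\end{proof}

\section{Proofs of main results}

\noindent\underline{\textbf{Proof of Theorem \ref{thm1}.}} The interval \eqref{q} is nonempty because $\beta>d-\frac1d$.

\emph{Step 1: Approximation of the data.} Put $\rho_0^N=(1-\frac1N)[\rho_0]+\frac{\rho_c}N$. Choose trigonometric polynomials that converge to $m_0/\rho_0$ in $L^2(\rho_0\,dx)$. Running through them slowly enough, we obtain $w_0^N\in X_N^d$ with
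\[
\rho_0^Nw_0^N\to m_0\ \text{ in }L^1,\qquad\av{\rho_0^N|w_0^N|^2}\to\av{|m_0|^2/\rho_0}.
\]
To define $f_0^N\in C_c^\infty(\Omega)$, truncate $f_0$ to $|v|\le N$, mollify, and multiply by a constant that restores the mass $n_c$. Then $(1+|v|^2)(f_0^N-f_0)\to0$ in $L^1$. By Jensen's inequality, $\limsup\cE^N(0)\le\cE(0)$. In particular \eqref{unif} holds for large $N$.

\emph{Step 2: Global regular solutions.} In this step $N$ is fixed, and constants may depend on it. Let $\Pi$ be the $L^2$ projection onto $X_N$. For $g\in X_N$, let $g^\flat\in X_N$ be defined by $[g^\flat]=g$. Given a continuous $\rho>0$ and $w\in X_N^d$, define $G\in X_N$ and $u$ by
\begin{equation}\label{Gu}
\Pi\Big(\frac{G+P(\rho)}{\nu(\rho)}\Big)=\dv w^\flat,\qquad u=\PP w^\flat+\nabla\Delta^{-1}\Big(\frac{G+P(\rho)}{\nu(\rho)}\Big).
\end{equation}
The first equation is a positive definite linear system for $G$. It implies that $(G+P)/\nu$ has mean zero. Thus $G=\nu(\rho)\dv u-P(\rho)$ and $\Pi u=w^\flat$, so that $[u]=w$. With this $u$, the equation $\eqref{app}_2$ becomes the ordinary differential equation
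\begin{equation}\label{ode}
\Pi(\rho w_t)=\Pi(F-\rho u\cdot\nabla w)+(\mu\Delta\PP u+\nabla G)^\flat,
\end{equation}
whose mass matrix is positive definite.

Consider pairs $(\rho,w)$ in a bounded subset of $H^4\times X_N^d$, with $\rho$ bounded away from zero. On such a set, the map $(\rho,w)\mapsto u$ is bounded into $H^5$, and it is Lipschitz from the norm of $L^2\times X_N^d$ to that of $H^1$. Given such a pair depending continuously on time, solve the linear equation $\tilde\rho_t+\dv(\tilde\rho u)=0$. Solve $\eqref{app}_3$ with the coefficients $([\rho],w)$ by Lemma \ref{FP}. Then integrate \eqref{ode}, with $\tilde w_t$ on the left. By the energy estimates for transport equations and Lemma \ref{FP}, the map $(\rho,w)\mapsto(\tilde\rho,\tilde w)$ preserves a set of this kind for a short time, and it contracts in $C_t(L^2\times X_N^d)$. This gives a local regular solution. It can be continued as long as $\|\rho\|_{H^4}$, $\|1/\rho\|_\infty$ and $\|w\|_\infty$ stay bounded.

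We check these bounds on any bounded interval of existence, where Lemma \ref{lem21} applies. A nonzero element of $X_N$ vanishes only on a null set. By compactness of the unit sphere of $X_N$, for each $c>0$ there is $C$ such that
\[
\|g\|_\infty\le C\|g\|_{L^2(E)}\qquad\text{for all }g\in X_N\text{ and }|E|\ge c.
\]
Taking $E=\{\rho\ge\rho_c/2\}$ shows that $w$ is bounded. Testing the first equation in \eqref{Gu} with $G$ gives $\av{G^2/\nu(\rho)}\le C\|G\|_\infty$. Taking $E=\{\rho\le2\rho_c\}$, whose measure is at least $\frac12$, shows that $G$ is bounded. The function $\Theta(z)=\int_1^z\nu(y)y^{-1}dy$ maps $(0,\infty)$ onto $\R$, and
\[
(\partial_t+u\cdot\nabla)\Theta(\rho)=-G-P(\rho).
\]
Hence $\rho$ is bounded from above, and then away from zero. By \eqref{Gu}, $\dv u$ is bounded. Moser's inequalities and the logarithmic inequality for singular integrals \cite{BKM} give
\begin{gather*}
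\|u\|_{H^5}\le C(1+\|\rho\|_{H^4}),\qquad\|\nabla u\|_\infty\le C\log(2+\|\rho\|_{H^4}),\\
\frac d{dt}\|\rho\|_{H^4}\le C\big(\|\nabla u\|_\infty\|\rho\|_{H^4}+\|\rho\|_\infty\|\nabla u\|_{H^4}\big).
\end{gather*}
So $\|\rho\|_{H^4}$ stays bounded, and the solution $(\rho^N,u^N,f^N)$ is global.

\emph{Step 3: Convergence of the fluid variables.} We use a diagonal subsequence for $T=1,2,\dots$. By Proposition \ref{prop31} and Lemma \ref{lem24},
\[
P(\rho^N)\to P(\rho),\qquad\nu(\rho^N)\to\nu(\rho),\qquad a^N\to\rho\qquad\text{in }L^1(Q_T).
\]
Both $u^N$ and $w^N$ converge weakly to $u$ in $L^2(0,T;H^1)$. Consequently $\sqrt{\nu(\rho^N)}\dv u^N\rightharpoonup\sqrt{\nu(\rho)}\dv u$ in $L^2(Q_T)$, and $G^N\rightharpoonup\nu(\rho)\dv u-P(\rho)$ in $L^r(Q_T)$.

The momentum $m^N=\sqrt{\rho^N}\cdot\sqrt{\rho^N}w^N$ is bounded in $L^\infty(0,T;L^{2q/(q+1)})$, and $L^{2q/(q+1)}$ is compactly embedded in $H^{-1}$. For smooth $\phi(x)$, the equation $\eqref{app}_2$ and \eqref{CT} show that $t\mapsto\av{m^N\cdot[\phi]}$ is equicontinuous. Moreover $[\phi]\to\phi$ in $C^1$. Hence
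\[
m^N\to m=\rho u\qquad\text{in }C_w([0,T];L^{2q/(q+1)})\text{ and in }C([0,T];H^{-1}).
\]
It follows that $m^N\otimes u^N\rightharpoonup\rho u\otimes u$ weakly in $L^1(Q_T)$, and that $\int_{Q_T}m^N\cdot w^N\to\int_{Q_T}\rho|u|^2$. So the weak convergence of $\sqrt{\rho^N}w^N$ to $\sqrt\rho\,u$ in $L^2(Q_T)$ is strong. Along a subsequence,
\begin{equation}\label{ae}
a^N\to\rho\ \text{ a.e. in }Q_T,\qquad w^N\to u\ \text{ a.e. on }\{\rho>0\}.
\end{equation}

\emph{Step 4: Convergence of the kinetic variables.} By \eqref{basic} and the Dunford-Pettis theorem, the functions $(1+|v|)f^N(t)$ lie in a weakly compact subset of $L^1(\Omega)$. By $\eqref{app}_3$ and \eqref{CT}, $f^N$ is weakly equicontinuous in time. Thus $(1+|v|)f^N\to(1+|v|)f$ in $C_w([0,T];L^1(\Omega))$. We claim that
\begin{equation}\label{prod}
a^Nf^N\rightharpoonup\rho f,\qquad a^N(v-w^N)f^N\rightharpoonup\rho(v-u)f\qquad\text{weakly in }L^1(Q_T\times\R^d).
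\end{equation}
For measurable $E\subset Q_T$, the Cauchy-Schwarz inequality and \eqref{CT} give
\begin{equation}\label{small}
\int_{E\times\R^d}a^N(1+|v-w^N|)f^N\le C_T\Big(\int_Ea^Nn^N\Big)^{1/2}\le C_T|E|^{\frac1{2r'}}.
\end{equation}
By Egorov's theorem, outside a set of arbitrarily small measure the functions $\rho,u$ are bounded and the convergences \eqref{ae} are uniform. On the part of the remaining set where $\rho>0$, \eqref{prod} follows from the weak convergence of $(1+|v|)f^N$. On the part where $\rho=0$, we have $\int a^Nn^N\to0$, and both sequences tend to zero in $L^1$ by \eqref{small}. The exceptional set contributes uniformly little, again by \eqref{small}. This proves \eqref{prod}.

The same argument gives $\int a^Nf^N\min\{|v-w^N|^2,K\}\to\int\rho f\min\{|v-u|^2,K\}$ for each $K$. Hence $\rho|v-u|^2f$ is integrable.

By \eqref{prod}, $J^N\to J=\rho(v-u)f+\nabla_v(\rho f)$ in distributions. For measurable $E\subset Q_T\times\R^d$ we have $\int_E|J^N|\le C(\int_Ea^Nf^N)^{1/2}$. So $J^N$ is weakly compact in $L^1$, and it converges weakly in $L^1$. In particular $F^N$ and $[F^N]$ converge weakly to $\rho(j-nu)$. We can now pass to the limit in every term of \eqref{app}. The limit solves \eqref{sys} with the data \eqref{data}.

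\emph{Step 5: The remaining properties.} For every $t$, the triple $(\rho^N,m^N,f^N)(t)$ converges weakly. The functional $\cE$ is convex and lower semicontinuous, and so is the function $(y,z)\mapsto|y|^2/z$. Together with Steps 3 and 4 and the entropy equality of Lemma \ref{lem21}, this gives \eqref{ent}. The conservation laws pass to the limit, and \eqref{r1} follows from Lemma \ref{lem24} by weak lower semicontinuity. \qed

\medskip
\noindent\underline{\textbf{Proof of Theorem \ref{thm2}.}} We know that $G^N\rightharpoonup G$ in $L^r(Q_T)$ and that $b_0(\rho^N)\to b_0(\rho)$ in $L^{r'}(Q_T)$. Hence \eqref{Gb} holds for the solution constructed above, and Proposition \ref{prop41} gives \eqref{b}. \qed

\section{Appendix}

We first recall Serre's inequality, in the smooth case that we use.

\begin{lemma}[\cite{Serre18}, Theorem 2.3]\label{serre}
Let $\mathcal O\subset\R^{d+1}$ be bounded, open and convex, with outer normal $\vec n$. Let $\mathcal T\in C^1(\overline{\mathcal O})$ take values in the symmetric nonnegative matrices of size $d+1$. Then
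\[
\int_{\mathcal O}(\det\mathcal T)^{1/d}\le C_d\big(\|\mathcal T\vec n\|_{L^1(\partial\mathcal O)}+\|\Dv\mathcal T\|_{L^1(\mathcal O)}\big)^{\frac{d+1}d}.
\]
\end{lemma}

The next lemma is the chain rule of DiPerna and Lions. It follows from their commutator lemma after mollification in $x$.

\begin{lemma}[\cite{DL}]\label{DL}
Let $u\in L^2(0,T;H^1(\T^d))$, and let $y\in C_w([0,T];L^2(\T^d))$ take values in a closed convex set $\mathcal C\subset\R^k$. Suppose that $\partial_ty_i+\dv(y_iu)=h_i\in L^1(Q_T)$ for $1\le i\le k$. If $\Phi\in C^1(\mathcal C)$ and $\Phi(z)$, $\nabla\Phi(z)$, $z\cdot\nabla\Phi(z)$ are bounded on $\mathcal C$, then
\[
\Phi(y)_t+\dv(\Phi(y)u)=\big(\Phi(y)-y\cdot\nabla\Phi(y)\big)\dv u+\nabla\Phi(y)\cdot h,
\]
with initial value $\Phi(y(0))$.
\end{lemma}

The following linear result is classical. We indicate the estimates that handle the $x$-dependence of $a$.

\begin{lemma}\label{FP}
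Let $a\in C([0,T];X_N)$ with $a\ge a_0>0$, let $w\in C([0,T];X_N^d)$, and let $0\le f(0)\in\cS(\Omega)$. Then $\eqref{app}_3$ has a unique solution $f\in C^1([0,T];\cS(\Omega))$, and $f\ge0$. Each seminorm of $f$ is bounded in terms of $N,T,a_0,\|(a,w)\|_{L^\infty}$ and $f(0)$. Under these bounds, $F$ is a Lipschitz function of $(a,w)$ with values in $C([0,T];L^2)$.
\end{lemma}

\begin{proof}
Let $|f|_{k,l}$ be the $L^2$ norm of $(1+|v|^2)^{l/2}$ times the derivatives of $f$ of order at most $k$. Differentiate the equation and perform the weighted $L^2$ estimate. When an $x$-derivative falls on $a$ or $aw$, integrate by parts once in $v$ and absorb the highest derivative by the diffusion. This gives
\[
\frac d{dt}|f|_{k,l}^2\le C\big(|f|_{k,l}^2+|f|_{k-1,l+1}^2\big),
\]
where the last term is absent for $k=0$. Induction on $k$ bounds all the seminorms. The estimates remain uniform if $\varepsilon\Delta_xf$ is added to the right side of the equation, and the limit $\varepsilon\to0$ gives existence. The estimate with $k=0$ gives uniqueness and, applied to the negative part, $f\ge0$. For two pairs of coefficients, the difference $g$ of the solutions solves the same equation with a source of size $O(\|(a_1-a_2,w_1-w_2)\|_\infty)$ in the norm $|\cdot|_{0,3}$. The estimate for $|g|_{0,3}$ controls the differences of $n$ and $j$ in $L^2$.
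\end{proof}

The last lemma replaces velocity averaging in Section 4.

\begin{lemma}\label{L1}
Let $n_i$ be bounded and equi-integrable in $L^1(Q_1)$, with $\av{n_i(t)}=n_c$ for a.e. $t$. Suppose that $\nabla_{t,x}n_i=\Dv_{t,x}A_i+B_i$, where $A_i,B_i\to0$ in $L^1(Q_1)$. Then $n_i\to n_c$ in $L^1(Q_1)$.
\end{lemma}

\begin{proof}
Every weak limit of $n_i$ is constant, so $n_i\rightharpoonup n_c$ in $L^1$. For $\zeta\in C_c^\infty(0,1)$, regard $g_i=\zeta(t)(n_i-n_c)$ as a mean-free function on $\T^{d+1}$. With all operators acting in $(t,x)$,
\[
g_i=\Delta^{-1}\dv\Dv(\zeta A_i)+\Delta^{-1}\dv B_i',\qquad B_i'=\zeta B_i-A_i\nabla\zeta+(n_i-n_c)\nabla\zeta\rightharpoonup0\ \text{ in }L^1.
\]
The operator $\Delta^{-1}\dv$ is a convolution with an integrable kernel, so it is compact on $L^1(\T^{d+1})$. The second term therefore tends to zero in $L^1$. In particular, the first term is an $L^1$ function. Apply the Calder\'on-Zygmund weak-type $(1,1)$ inequality to its mollifications. This bounds its $L^{1,\infty}$ norm by $C\|\zeta A_i\|_{L^1}$. Hence $g_i\to0$ in measure. Since $\zeta$ is arbitrary, Vitali's theorem gives the conclusion.
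\end{proof}

\end{document}
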